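\documentclass[aps,prl,amsmath,amsfonts,amssymb,nofootinbib,twocolumn]{revtex4-1}

\begin{document}
\title{Efficiency at maximum power of networks of low dissipation engines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At maximum power, a single low dissipation Carnot engine has an efficiency $\eta^*$ between $\eta_C/2$ and $\eta_C/(2-\eta_C)$, where $\eta_C$ is the Carnot efficiency. We extend these bounds to every finite network of such engines and Fourier heat conductors, with floating internal temperatures and any temperature difference between the baths. The upper bound always holds, and so does the lower one if no conducting path joins the baths. Heat leaks, however distributed, shift both bounds by explicit terms proportional to the conductance of the idle network. The engines need not be weakly dissipative: it suffices that each has a temperature-independent range of entropy currents and obeys the bounds on its own. Networks of symmetric or reversible engines never exceed the Curzon-Ahlborn efficiency at maximum power, and reach it if and only if they do not leak.
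\end{abstract}

\maketitle

A heat engine that absorbs heat at rates $\dot Q_h>0$ and $\dot Q_c<0$ from baths at temperatures $T_h>T_c$ delivers the power $P=\dot Q_h+\dot Q_c$ with efficiency $\eta=P/\dot Q_h$. The second law caps $\eta$ at $\eta_C=1-T_c/T_h$, but does not say how much of this value is left when the engine is tuned for power. For a reversible engine fed through two linear heat conductors, the efficiency at maximum power $\eta^*$ takes the Curzon-Ahlborn (CA) value \cite{CA}
\begin{equation}
\eta_{CA}=1-\sqrt{T_c/T_h}.
\end{equation}
Esposito, Kawai, Lindenberg and Van den Broeck \cite{EKLV} considered instead a Carnot cycle whose isotherms, of durations $\tau_h$ and $\tau_c$, produce the entropies $\Sigma_h/\tau_h$ and $\Sigma_c/\tau_c$. For this low dissipation engine they obtained
\begin{equation}
\eta_-\equiv\frac{\eta_C}{2}\le\eta^*\le\frac{\eta_C}{2-\eta_C}\equiv\eta_+ ,
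\label{window}
\end{equation}
with $\eta^*=\eta_{CA}$ when $\Sigma_h=\Sigma_c$ (see also \cite{precursors}).

The theory has since been extended to minimally nonlinear steady engines \cite{IO}, to other cycles \cite{cycles}, to optimized protocols \cite{protocols}, to arbitrary power \cite{HR,Ma}, to other dissipation laws \cite{laws}, and to a leak running directly from one bath to the other \cite{bypass}. These results concern one engine. A power plant combines several, together with heat exchangers and internal leaks. For composite machines, results are available for staged or multi-source endoreversible engines \cite{RA,Amelkin}, for cascades of engines in linear response \cite{VdB05,JC}, and for pairs of coupled engines \cite{Apertet,Johal}. We know of no counterpart of (\ref{window}) for a general arrangement. It cannot be obtained by applying (\ref{window}) to each component, since the components need not run at their own maximum power when the whole does \cite{Apertet}. Nor can an internal leak simply be added to $\dot Q_h$, because it changes with the operating point and displaces the optimum.

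In this letter we prove that the bounds (\ref{window}) pass from the components to any network built from them, up to explicit leak terms. The tool is an exact minimum principle for the maximum power. It also bounds the efficiency at any given power, settles when a network of symmetric engines has the CA efficiency, and gives a narrower, sharp window when the asymmetry of the dissipation is limited.

Consider a finite connected network whose nodes are the two baths and any number of internal bodies with temperatures $T_i>0$. Let $X_i$ be the entropy drawn from node $i$ per unit time, so that $\dot Q_h=T_hX_h$ and $\dot Q_c=T_cX_c$. It is a sum over the links at $i$, which are of two kinds. A \emph{conductor} between $i$ and $j$ carries the heat current $K(T_i-T_j)$, with its own constant $K>0$. It contributes $K(1-T_j/T_i)$ to $X_i$. A \emph{stage} between $a$ and $b$ is a machine that exchanges work with the outside and can run as an engine or as a heat pump. A low dissipation stage contributes
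\begin{equation}
x_a=\frac{\Delta S-\Sigma_a/\tau_a}{\tau_a+\tau_b},\quad
x_b=\frac{-\Delta S-\Sigma_b/\tau_b}{\tau_a+\tau_b}
\label{LD}
\end{equation}
to $X_a$ and $X_b$. Its controls are the two durations and the direction of the cycle (the sign of $\Delta S$).

We shall not need the form (\ref{LD}). We assume only that the set of pairs $(x_a,x_b)$ available to a stage does not depend on the temperatures, contains $(0,0)$, and respects the second law, $x_a+x_b\le0$. We take the set to be convex, as one can alternate between settings. Placed alone between two baths, the stage would have the maximum power
\begin{equation}
\pi(T_a,T_b)=\sup\,(T_ax_a+T_bx_b),
\end{equation}
which we assume positive for $T_a\neq T_b$. This function is convex, homogeneous of degree one, and zero on the diagonal. Hence it does not increase when one argument moves toward the other. For (\ref{LD}),
\begin{equation}
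\pi=\frac{(\Delta S)^2\,(T_a-T_b)^2}{4\left(\sqrt{T_a\Sigma_a}+\sqrt{T_b\Sigma_b}\right)^2}.
\label{piLD}
\end{equation}

Let $a$ be the hotter end, whichever it is. At the maximum $x_a=\partial\pi/\partial T_a$ for almost all $T_a$, so the inverse efficiency there is $\partial\ln\pi/\partial\ln T_a$. In integrated form, the upper and the lower bound (\ref{window}) for the isolated stage therefore read
\begin{align}
\frac{T_a\,\pi}{(T_a-T_b)^2}&\ \text{ is nondecreasing in } T_a/T_b, \label{U}\\
\frac{T_b\,\pi}{(T_a-T_b)^2}&\ \text{ is nonincreasing in } T_a/T_b. \label{L}
\end{align}
We assume (\ref{U}) for every stage when bounding the efficiency from above, and (\ref{L}) when bounding it from below. Both hold for (\ref{piLD}). We also admit reversible stages, with arbitrary $x_a=-x_b$. They have $\pi=\infty$ off the diagonal, and below they merely force the two arguments of $\pi$ to coincide.

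An operating point is a choice of internal temperatures and stage settings with $X_i\ge0$ at each internal node. Exact balance means $X_i=0$; the inequality allows work to be degraded into heat at $i$. We suppose that $P$ attains a maximum $P^*>0$ over the operating points. We write $\Delta T=T_h-T_c$ and $\ell=\ln(T_h/T_c)$. With all stages off, a heat current $K_0\Delta T$ flows between the baths. The idle conductance $K_0$ vanishes exactly when no chain of conductors joins them.

To derive the minimum principle, we picture each conductor as a rod $0\le z\le1$, from $i$ to $j$, along which $T$ varies linearly. A \emph{profile} $\lambda$ is a positive function on the nodes and rods, continuous and piecewise smooth. It assigns a price to entropy, in units of temperature. Put $t=\ln T$ and $\nu=t-\frac12\ln\lambda$. Since $t''=-t'^2$, a rod contributes to $\sum_i\lambda_iX_i$ the amount
\begin{align}
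K\left[\lambda t'\right]_0^1&=K\int_0^1\left(\lambda't'-\lambda t'^2\right)dz \nonumber\\
&=K\int_0^1\left[(\sqrt\lambda\,)'^{\,2}-\lambda\nu'^2\right]dz .
\label{rod}
\end{align}
A stage contributes at most $\pi(\lambda_a,\lambda_b)$. We are led to define
\begin{align}
A[\lambda]&=\sum_{\rm stages}\pi(\lambda_a,\lambda_b)+\sum_{\rm rods}K\int_0^1(\sqrt\lambda\,)'^{\,2}dz,\\
G[\lambda]&=\min_\phi\sum_{\rm rods}K\int_0^1\lambda\,\phi'^2dz ,
\end{align}
where $\phi$ is continuous with $\phi_h=1$ and $\phi_c=0$. By Dirichlet's principle \cite{methods}, $G[\lambda]$ is the conductance between the baths when the local conductivity is $K\lambda$. In particular $G[1]=K_0$. As a minimum of positive linear functionals, $G$ is nondecreasing, homogeneous and superadditive. We now sum over all links and drop the terms $\lambda_iX_i\ge0$ of the internal nodes. For every operating point and every profile,
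\begin{gather}
\lambda_hX_h+\lambda_cX_c\le A[\lambda]-m^2G[\lambda], \label{weak}\\
m=\nu_h-\nu_c=\ell-\tfrac12\ln(\lambda_h/\lambda_c). \nonumber
\end{gather}

When $\lambda_h=T_h$ and $\lambda_c=T_c$, the left side is the power. We claim that the best such profile gives equality:
\begin{equation}
P^*=\min_{\lambda_h=T_h,\ \lambda_c=T_c}\left\{A[\lambda]-\frac{\ell^2}{4}\,G[\lambda]\right\}.
\label{principle}
\end{equation}
Indeed, all the $X_i$, and hence $P$, are concave in the variables $t_i$ and the stage currents. There are consequently multipliers $\lambda_i\ge0$ such that the point of maximum power maximizes $\sum_i\lambda_iX_i$ (baths included) without the balance constraints, with value $P^*$ \cite{multipliers}. Each stage then attains $\pi(\lambda_a,\lambda_b)$. With $u_i=\lambda_i/T_i$, stationarity in $t_j$ at an internal node gives
\begin{equation}
\sum_iI_{ij}=0,\qquad I_{ij}\equiv\frac K2\,(u_iT_j-u_jT_i),
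\label{kirchhoff}
\end{equation}
where the sum runs over the conductors at $j$. By (\ref{kirchhoff}), $\lambda_j=0$ forces $\lambda=0$ on the whole conducting cluster of $j$. Such a cluster contains no bath, and its rods contribute nothing. On every rod we interpolate $u$ linearly and set $\lambda=uT$. Where $\lambda>0$,
\begin{equation}
K\lambda\nu'=\frac K2\,(uT'-Tu')=I_{ij}.
\label{current}
\end{equation}
This current is constant along each rod and conserved at internal nodes. Thus $\nu$ minimizes $\sum K\int\lambda\nu'^2dz$ for its values at the baths, and (\ref{weak}) is an equality. Finally we replace $\lambda$ by the positive profile $\max(\lambda,T_c)$. This does not increase $A$ or decrease $G$, so by (\ref{weak}) equality persists, which proves (\ref{principle}). From here on $\lambda$ denotes this minimizer. It satisfies $\lambda\ge T_c$, and equality in (\ref{weak}) shows that all internal nodes are exactly balanced at maximum power.

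Bounds on the efficiency follow by deforming $\lambda$ and inserting the result in (\ref{weak}). Nothing so far prevents $\lambda$ from exceeding $T_h$, and the deformation must allow for this. For $0<\xi\le1$ we use
\begin{equation}
F(\lambda)=\xi^2\lambda+\xi(1-\xi)\min(\lambda,T_h)+(1-\xi)T_h .
\end{equation}
This increasing concave map fixes $T_h$ and sends $T_c$ to $s=T_h-\xi\Delta T$. Writing $F_a=F(\lambda_a)$, we have for $\lambda_a>\lambda_b$
\begin{equation}
\frac{F_a}{F_b}\le\frac{\lambda_a}{\lambda_b},\qquad
\frac{(F_a-F_b)^2}{F_a}\le\xi^2\,\frac{(\lambda_a-\lambda_b)^2}{\lambda_a}.
\label{contract}
\end{equation}
The first inequality follows from concavity and $F(0)\ge0$. The second holds for $\lambda_a\le T_h$ because there the slope is $\xi$ and $F_a\ge\lambda_a$. For $\lambda_a>T_h$, put $\theta=T_h/\lambda_a$. The slope of the chord from $\lambda_b$ to $\lambda_a$ is at most that from $0$ to $\lambda_a$, namely $\xi[\xi+(1-\xi)\theta]$. It remains to check that
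\begin{equation*}
[\xi+(1-\xi)\theta]^2\le\xi^2+(1-\xi^2)\theta=F_a/\lambda_a .
\end{equation*}
This is true because the left side is convex in $\theta$ and equality holds at $\theta=0$ and $\theta=1$.

By (\ref{U}) and (\ref{contract}), $\pi(F_a,F_b)\le\xi^2\pi(\lambda_a,\lambda_b)$. The limit $\lambda_b\to\lambda_a$ of (\ref{contract}) gives the same factor for the rods. Hence
\begin{equation*}
A[F]\le\xi^2A[\lambda]=\xi^2P^*+G[\xi^2\ell^2\lambda/4].
\end{equation*}
For the new profile $m=\frac12[\ell+\ln(s/T_c)]\ge\ell/2$. Since $dF/d\lambda\ge\xi^2$, the difference $m^2F-\xi^2\ell^2\lambda/4$ is smallest at $\lambda=T_c$, where it is nonnegative. Superadditivity of $G$ turns (\ref{weak}) into
\begin{equation}
P+(s-T_c)X_c\le\xi^2P^*-K_0\left(m^2s-\frac{\xi^2\ell^2T_c}{4}\right),
\label{master}
\end{equation}
valid at every operating point. At maximum power the two sides agree for $s=T_c$. Comparing their right derivatives in $s$ at that point, and using $\dot Q_h^*=P^*-T_cX_c$, we find
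\begin{equation}
\dot Q_h^*\ge\left(1-2T_c\frac{d\xi}{ds}\right)\left(P^*+\frac{K_0T_c\ell^2}{4}\right)+\frac{K_0T_c\ell}{2}.
\label{Qlow}
\end{equation}
Here $d\xi/ds=-1/\Delta T$, so the first bracket is $1/\eta_+$.

For the opposite bound we stretch the profile, taking $F=T_c+\kappa(\lambda-T_c)$ with $\kappa\ge1$. Now $F\ge\lambda$ and $F_a/F_b\ge\lambda_a/\lambda_b$ for $\lambda_a>\lambda_b$. With (\ref{L}) this gives $A[F]\le\kappa^2A[\lambda]$, while $G[F]\ge g\equiv G[\lambda]$. Inequality (\ref{weak}) becomes
\begin{equation*}
P^*+(\kappa-1)\eta_C\dot Q_h^*\le\kappa^2\left(P^*+g\ell^2/4\right)-m^2g .
\end{equation*}
At $\kappa=1$ this is an equality, with $m=\ell/2$ and $dm/d\kappa=-\eta_C/2$. Differentiating there yields
\begin{equation}
\dot Q_h^*\le\frac1{\eta_-}\left(P^*+\frac{g\ell^2}{4}\right)+\frac{g\ell}{2}.
\label{Qup}
\end{equation}

We still have to bound $g$. Let $E$ be the part of the rod integrals in $A[\lambda]$ that comes from points with $\lambda>T_h$. The profile $\min(\lambda,T_h)$ has $A\le A[\lambda]-E$ and $G\ge K_0T_c$, and it cannot do better than $\lambda$ in (\ref{principle}). Therefore
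\begin{equation*}
E\le\frac{\ell^2}{4}\,(g-K_0T_c).
\end{equation*}
Next we apply (\ref{weak}) to the conductors alone, in their idle state, with the profile $\max(\lambda,T_h)$. This profile equals $T_h$ at both baths, so $m=\ell$ and
\begin{equation*}
-K_0(\Delta T)^2/T_c\le E-\ell^2g .
\end{equation*}
Eliminating $E$ gives
\begin{equation}
g\le K_0\Theta,\qquad
\Theta\equiv\frac13\left[\frac{4(\Delta T)^2}{\ell^2\,T_c}-T_c\right].
\label{Theta}
\end{equation}

Equations (\ref{Qlow})--(\ref{Theta}) combine into our main result. \emph{For every network whose stages obey (\ref{U}) and (\ref{L}), and for all $T_h>T_c$,}
\begin{equation}
\frac{\eta_-}{1+c_-K_0/P^*}\le\eta^*\le\frac{\eta_+}{1+c_+K_0/P^*},
\label{main}
\end{equation}
\emph{where the coefficients depend on the bath temperatures alone:}
\begin{equation}
c_-=\frac{\Theta\,\ell}{4}\,(\ell+2\eta_-),\qquad
c_+=\frac{T_c\,\ell}{4}\,(\ell+2\eta_+).
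\end{equation}

Thus no arrangement of stages and heat exchangers has $\eta^*>\eta_+$, and any leak keeps $\eta^*$ strictly below $\eta_+$. A network without leaks obeys both bounds (\ref{window}). The constants $\eta_\pm$ cannot be improved, since the engine of Ref.~\cite{EKLV} is the network with one link. For small $\eta_C$, both $c_\pm$ reduce to $\eta_C\Delta T/2$. The two sides of (\ref{main}) then agree to leading order, at any value of $K_0\eta_C\Delta T/P^*$, and reproduce the linear response efficiency for imperfect coupling \cite{VdB05}. We do not claim that $c_\pm$ are optimal beyond this order.

Inequality (\ref{master}) also controls operation away from maximum power. Let $P=(1-\epsilon^2)P^*$ with $0<\epsilon<1$. Choosing $\xi=1-\epsilon$ and dropping the leak term, we get $-\dot Q_c\ge2(1-\epsilon)P^*T_c/\Delta T$, that is,
\begin{equation}
\eta\le\frac{\eta_C\,(1+\epsilon)}{2-\eta_C\,(1-\epsilon)},\qquad
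\epsilon=\sqrt{1-P/P^*}.
\label{front}
\end{equation}
For one low dissipation engine this bound was proposed by Holubec and Ryabov \cite{HR} and proved by Ma \emph{et al.} \cite{Ma}. It is now seen to hold for every network. Periodic operation with heat stored in the internal bodies does not evade it. Our bound on $\sum_i\lambda_iX_i$ holds at each instant, and each internal $X_i$ has a nonnegative average over a period. Hence (\ref{weak}) and its consequences hold for the averaged currents.

We next ask when a network has the CA efficiency. Suppose that every stage is reversible or has symmetric dissipation, $\Sigma_a=\Sigma_b$, so that $\pi\propto(\sqrt{T_a}-\sqrt{T_b})^2$. The map defined by $\sqrt F=\xi\sqrt\lambda+(1-\xi)\sqrt{T_h}$ then gives $A[F]=\xi^2A[\lambda]$, and again $dF/d\lambda\ge\xi^2$ for $\xi\le1$. So (\ref{master}) and (\ref{Qlow}) hold with $s=F(T_c)$. The first bracket in (\ref{Qlow}) is now $1/\eta_{CA}$, whence
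\begin{equation}
\eta^*\le\frac{\eta_{CA}}{1+c_0K_0/P^*},\qquad
c_0=\frac{T_c\,\ell}{4}\,(\ell+2\eta_{CA}).
\label{CAnet}
\end{equation}
If $K_0=0$, then $G$ vanishes identically and $\xi$ may also be taken slightly above $1$, which makes (\ref{Qlow}) an equality. For these networks, then, $\eta^*=\eta_{CA}$ if and only if there is no leak. This extends the known results for chains \cite{RA,VdB05} to all topologies.

The coefficient $c_0$ is the best possible at every temperature ratio. To see this, join a node $1$ to the hot bath by a conductor $K_h$, and to the cold bath by a rod $K\ll K_h$ cut into $n$ equal pieces. Connect node $1$ and every cut to the cold bath by reversible stages. The entropy production in the rod is least for equal steps in $\ln T$, and tends to $K\ln^2(T_1/T_c)$ as $n\to\infty$. In this limit
\begin{equation*}
P=K_h(T_h-T_1)\left(1-\frac{T_c}{T_1}\right)-KT_c\ln^2\frac{T_1}{T_c}.
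\end{equation*}
For $K=0$ the optimum is $T_1=\sqrt{T_hT_c}$, with $\eta^*=\eta_{CA}$. To first order in $K\simeq K_0$, the maximum power falls by $KT_c\ell^2/4$ and $\dot Q_h^*=K_h(T_h-T_1)$ rises by $KT_c\ell/2$. Hence $(\eta_{CA}\dot Q_h^*-P^*)/K_0\to c_0$.

Between symmetric and arbitrary dissipation lies the case of bounded asymmetry. Let $K_0=0$, and let every stage be reversible or of the form (\ref{LD}) with $k\le\sqrt{\Sigma_b/\Sigma_a}\le1/k$, where $0<k\le1$. Define
\begin{equation}
N_k(v)=\frac{k+\cosh v}{1+k\cosh v}.
\end{equation}
We show that, for $T_h/T_c\le400$,
\begin{equation}
\frac1{N_k(\ell/2)}\le\frac{1-\eta^*}{1-\eta_{CA}}\le N_k(\ell/2).
\label{narrow}
\end{equation}
Since $G=0$, we may truncate the minimizer so that $T_c\le\lambda\le T_h$. Put $\rho=\sqrt\lambda$, and shift it by a small positive multiple of a nonincreasing function $\delta(\rho)$. The rod integrals do not increase. For a stage with $v=\ln(\rho_a/\rho_b)>0$ and $q=\sqrt{\Sigma_b/\Sigma_a}$, differentiation of (\ref{piLD}) shows that the first-order change of $\pi$ is a positive multiple of
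\begin{equation}
N_q(v)\,\delta(\rho_a)-\delta(\rho_b),
\label{variation}
\end{equation}
and $1/N_k(v)\le N_q(v)\le N_k(v)$. Take either
\begin{equation*}
\delta=N_k\!\left(\ln\frac{\sqrt{T_h}}{\rho}\right)
\quad\text{or}\quad
\delta=-N_k\!\left(\ln\frac{\rho}{\sqrt{T_c}}\right).
\end{equation*}
In both cases (\ref{variation}) is nonpositive, because $N_k(v)N_k(w)\le N_k(v+w)$ for $v,w\ge0$ with $v+w\le\ell/2$ \cite{supermult}. So $A$ does not increase to first order, and (\ref{weak}) gives
\begin{equation*}
\delta(\sqrt{T_h})\,\dot Q_h^*/\sqrt{T_h}+\delta(\sqrt{T_c})\,\dot Q_c^*/\sqrt{T_c}\le0 .
\end{equation*}
The two choices of $\delta$ yield the two sides of (\ref{narrow}). For a single stage the middle member of (\ref{narrow}) equals $1/N_q(\ell/2)$, which is the formula for $\eta^*$ in Ref.~\cite{EKLV}. Both sides are therefore attained. For example, if $T_h=2T_c$ and the two coefficients of each stage differ by at most a factor of four, every leak-free network has $0.278<\eta^*<0.307$, whereas (\ref{window}) allows the range from $1/4$ to $1/3$.

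So far the dissipation coefficients were independent of temperature. This excludes Joule heating and Brownian engines with constant friction, for which $\Sigma\propto1/T$. The bound $\eta^*\le\eta_+$ extends to them. Let each stage contribute $x_a=J-\sigma_a$ and $x_b=-J-\sigma_b$, with $J$ adjustable and, at each end $e=a,b$,
\begin{equation}
\sigma_e=r_e(T_e)J^2,\qquad
0\le\alpha_e\equiv-\frac{d\ln r_e}{d\ln T_e}\le2 .
\label{Tdep}
\end{equation}
At a given ratio $\tau_a/\tau_b$, Eq.~(\ref{LD}) has this form. So does a thermoelectric module with constant material coefficients, for which $\alpha_e=1$ and whose own heat conduction counts as a conductor. Suppose that every internal node is linked to a bath by a chain of conductors, and consider any local maximum of $P>0$ under the constraints $X_i=0$.

The matrix $\partial X_i/\partial t_j$ on the internal nodes has nonpositive off-diagonal entries. Its row sums are nonnegative, and positive at nodes with a conductor to a bath. Since all nodes are chained to such rows, it has a nonnegative inverse. As $\partial P/\partial t_j\le0$, Lagrange multipliers $\lambda_i\ge0$ exist, and
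\begin{equation}
(\lambda_a-\lambda_b)J=2\sum_{e=a,b}\lambda_e\sigma_e,\quad
2\sum_iI_{ij}=\lambda_j\!\sum_{e\text{ at }j}\!\alpha_e\sigma_e
\label{KKT}
\end{equation}
for each stage and each internal node $j$. A zero of $\lambda$ would spread to a bath, so $\lambda>0$. We extend $\lambda=uT$ to the rods as before, so that (\ref{current}) holds. The current $I_{ij}$ has the sign of $\nu_j-\nu_i$. By (\ref{KKT}), a minimum of $\nu$ at an internal node is therefore shared by its neighbors, and hence by a bath. Since $\nu_h>\nu_c$, we have $\nu\ge\nu_c$ everywhere and $I_{ic}\le0$.

Now set $\mu=\min(\lambda,T_h)$ and $\chi=\frac12\ln(\mu/T_h)$, and evaluate $\sum_i(T_h+\mu_i)X_i$ link by link. The chord slope $(\mu_a-\mu_b)/(\lambda_a-\lambda_b)$ is at most $\mu_e/\lambda_e$ at either end. By (\ref{KKT}), a stage thus contributes at most $-\sum_e(T_h-\mu_e)\sigma_e$. For a rod we use the first line of (\ref{rod}), whose integrand is now
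\begin{align*}
\mu't'-(T_h+\mu)t'^2&\le2\mu t'(\chi'-t')\\
&\le2\mu\chi'(\chi'-t')=-2\lambda\nu'\chi' .
\end{align*}
The rod therefore contributes at most $-2I_{ij}(\chi_j-\chi_i)$. We sum over links with the help of (\ref{KKT}), $\chi_h=0$ and $\chi_c=-\ell/2$, and discard the nonpositive terms of stage ends at the baths:
\begin{multline*}
2T_hX_h+(T_h+T_c)X_c\\
\le\ell\sum_iI_{ic}-\sum_{e\text{ internal}}\left(T_h-\mu_e+\alpha_e\lambda_e\chi_e\right)\sigma_e .
\end{multline*}
The right side is nonpositive because $-\alpha\lambda\chi\le\mu\ln(T_h/\mu)\le T_h-\mu$. The resulting inequality is $(T_h+T_c)P\le\Delta T\,\dot Q_h$, that is, $\eta^*\le\eta_+$.

To conclude, the bounds $\eta_C/2$ and $\eta_C/(2-\eta_C)$, first derived for one cycle, survive the assembly of engines and heat conductors into a plant. The layout enters the general result (\ref{main}) only through two quantities measurable from outside, the maximum power and the idle conductance. Within this class, an efficiency above $\eta_+$, as listed for three nuclear plants in Ref.~\cite{EKLV}, cannot be explained by staging or by the arrangement of heat exchangers. It requires operation below maximum power, by an amount bounded from below through (\ref{front}). Our proofs use two-terminal stages and constant conductances. Radiative transfer and heat carried by flowing streams remain open.

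\begin{thebibliography}{99}
\bibitem{multipliers}
Consider all temperatures and stage settings, balanced or not, and let $i$ run over the internal nodes. The vectors lying componentwise below some $(P-P^*,\{X_i\})$ form a convex set that misses the open positive orthant. A separating hyperplane gives numbers $\lambda_0,\lambda_i\ge0$, not all zero, with $\lambda_0(P-P^*)+\sum_i\lambda_iX_i\le0$ for all settings. Suppose $\lambda_0=0$. Assign $\lambda=0$ to the baths, take $T_i=T_c+M\sqrt{\lambda_i}$ with $M\to\infty$, and optimize the stages. The left side then approaches $\sum\pi(\lambda_a,\lambda_b)+\sum K(\sqrt{\lambda_i}-\sqrt{\lambda_j})^2$. This is positive, since some link of the connected network joins unequal values of $\lambda$, a contradiction. We may therefore set $\lambda_0=1$. Then $P+\sum_i\lambda_iX_i\le P^*$ for all settings, and equality holds at maximum power because there $X_i\ge0$.
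\bibitem{supermult}
Let $\gamma=(1-k)/(1+k)$, $x=\tanh(v/2)$, $y=\tanh(w/2)$ and $Z=\tanh[(v+w)/2]$. With the increasing function $H(r)=(1+\gamma r)/(1-\gamma r)$ one has $N_k(v+w)=H(Z^2)$ and $N_k(v)N_k(w)=H[(x^2+y^2)/(1+\gamma^2x^2y^2)]$. It thus suffices that $x^2+y^2\le Z^2$. From $x+y=Z(1+xy)$ we get $Z^2-x^2-y^2=xy\,[2-Z^2(2+xy)]$. For $v+w\le\ell/2\le\ln20$ we have $Z\le19/21$ and, by concavity of $\ln\tanh$, $xy\le[(\sqrt{20}-1)/(\sqrt{20}+1)]^2<0.41$. Hence $Z^2(2+xy)<2$. The restriction on $T_h/T_c$ is used nowhere else.
\end{thebibliography}

\end{document}
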